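# A short proof of Xie's rank rigidity theorem for foldable cubical complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie proved that a finite, geodesically complete, foldable cubical complex of nonpositive curvature and pure dimension 3 either is covered by a product or has a closed rank one geodesic in its 1-skeleton. We give a short elementary proof. Its main step is that a shortest edge path between two missing squares of different types uses only one colour. We also show that the theorem is false in every dimension greater than 3.

## 1. Introduction

We use the conventions of [X]. In a *cubical complex* the cubes are embedded unit Euclidean cubes, and two cubes meet in a common face or not at all. An *FCC of dimension $n$* is a connected cubical complex $X$ with the following properties.

- Every cube is a face of an $n$-cube.
- There is a *folding* $f\colon X\to[0,1]^n$, that is, a map taking each cube isometrically onto a face.
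- $X$ is nonpositively curved, that is, its vertex links are flag complexes.
- $X$ is geodesically complete, that is, every geodesic extends to one defined on $\mathbb R$.

Geodesics are constant speed, locally shortest paths for the piecewise Euclidean metric. The universal cover $\tilde X$ is CAT(0). It has *higher rank* if every geodesic line lies in a flat plane, and *rank one* otherwise. A closed geodesic in $X$ has *rank one* if its lifts bound no flat half-plane. These lifts are then periodic rank one geodesics for the deck group.

**Theorem A** (Xie [X, Theorem 3.13]). *Let $X$ be a finite FCC of dimension 3.*

1. *If $\tilde X$ has higher rank, then it is isometric to a product of two CAT(0) FCCs.*
2. *If $\tilde X$ has rank one, then there is a closed rank one geodesic in the 1-skeleton of $X$.*

### Previous work

Foldable complexes were studied by Ballmann and Świątkowski [BS]. Ballmann and Brin proved rank rigidity in dimension 2 [BB1], and part (1) follows from their work on 3-dimensional Euclidean polyhedra [BB2].

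Caprace and Sageev [CS, Corollary B] later treated all dimensions, without foldability. They showed that if an infinite discrete group acts properly and cocompactly on a locally compact, geodesically complete CAT(0) cube complex, then either the complex is a product or the group contains a rank one isometry. For complexes with factor systems there is another proof by Durham, Hagen and Sisto [DHS]. Petyt and Spriano [PS] simplified that approach, and Zalloum [Z] gave an effective version.

These later results do not give part (2), because they do not place a CAT(0) axis in the 1-skeleton. Haglund's combinatorial axes [H] do lie in the 1-skeleton, but in general they are geodesics only for the graph metric. To my knowledge, Xie's is the only previous proof of the full statement.

### What is new

The first contribution is a simpler proof of Theorem A. We keep Xie's strategy: colour the edges by the folding, and either split $\tilde X$ or find a closed geodesic that uses every colour. The ideas of moving a missing square across an edge and of turning around along one-coloured loops are also his.

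Xie's proof rests on eighteen preliminary statements. They include local convexity of coloured subcomplexes, a graph of spaces decomposition, isometries between subsets of links, an inductive construction of geodesics at a vertex, and a separate treatment of link distances greater than $\pi$. The proof ends with two successive minimisations in nested graphs of spaces.

We need none of these tools. One shortest-path argument in the 1-skeleton (Lemma 1) replaces both minimisations and the special cases. Lemmas 2, 3 and 4 play the roles of Lemma 3.3, Proposition 3.6 and Proposition 3.11 of [X], and each has a short direct proof. For example, the rank one property comes from the fact that the diagonals of a rectangle bisect each other. No result of [X] and no rank rigidity theorem is used.

The second contribution, which appears to be new, is that the restriction on the dimension is necessary.

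**Theorem B.** *For every $n\ge4$ there is a finite FCC $Z$ of dimension $n$ such that $\tilde Z$ has rank one, but every geodesic line in the 1-skeleton of $\tilde Z$ lies in a flat plane.*

Thus no argument valid in all dimensions can prove Theorem A(2). Theorem B is proved in Section 4 and is not needed for Theorem A.

## 2. Colours and corners

We use the following textbook facts [BH, Chapters I.7 and II.1]. In a CAT(0) space, local geodesics are shortest paths and are determined by their endpoints. A small ball about a vertex of a finite cubical complex is a ball in the Euclidean cone over its link. In particular, two edges at a vertex form a geodesic if their distance in the link is at least $\pi$.

In Sections 2 and 3, $X$ is a finite FCC of dimension 3 with folding $f=(f_1,f_2,f_3)$. An edge has *colour* $i$, or is an *$i$-edge*, if its image under $f$ is parallel to the $i$-th axis. Two edges at a vertex *commute* if they span a square. Edges of the same colour never commute. By the flag condition, pairwise commuting edges at a vertex span a unique cube.

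A *corner of type $ij$* at a vertex $v$ is a pair of non-commuting edges at $v$ of colours $i\ne j$. The type is unordered. An edge path is *reduced* if consecutive edges are distinct.

We need three local observations.

**(a)** *A reduced edge path in which no two consecutive edges commute is a geodesic.*

**(b)** *A direction at a vertex that makes angle $\pi/2$ with an edge $e$ is tangent to a cube containing $e$.*

To see these, regard $e$ as a vertex of the link, whose simplices are spherical with all edge lengths $\pi/2$. Let $\rho$ be the spherical distance to $e$ on each simplex containing $e$, and put $\rho=\pi/2$ on all other simplices. This function is well defined and 1-Lipschitz, so $\rho=\min\{d(e,\cdot),\pi/2\}$. Hence the open $\pi/2$-ball about $e$ is its open star, and the closed ball is its closed star. This gives (b). Distinct non-adjacent vertices have disjoint open stars, so their distance is at least $\pi$. This gives (a).

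**(c)** *If $b$ is an edge at $v$ whose colour is not $i$, then at least two $i$-edges at $v$ commute with $b$.*

Indeed, take a 3-cube $Q$ containing $b$, and let $F$ be its square face at $v$ with no $i$-edge. A geodesic in $Q$ that hits the centre of $F$ perpendicularly can be extended, so $F$ lies in a second 3-cube $Q'$. Since $Q\cap Q'=F$, the $i$-edges of $Q$ and $Q'$ at $v$ are distinct. Both commute with $b$.

## 3. Proof of Theorem A

**Lemma 1.** *Suppose $X$ has corners of two different types. Then, after renaming the colours, some reduced path of 1-edges, possibly of length zero, joins a corner of type 12 to a corner of type 13.*

*Proof.* Among all edge paths joining two corners of different types, choose a shortest one, $p$. It is reduced. Since there are only three colours, the two types share a colour. So we may assume that $p$ runs from a corner $\{a,b\}$ of type 12 at $u$ to a corner of type 13 at $w$. If $p$ has length zero, we are done.

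Otherwise, by minimality, all corners at $u$ have type 12 and all corners at $w$ have type 13. Moreover, no interior vertex of $p$ has a corner, since its type would differ from 12 or from 13. Thus any two consecutive edges of $p$ of different colours span a square. Replacing them by the other two sides of the square exchanges the order of their colours. The new path is again shortest, so this operation can be repeated.

Suppose $p$ contains a 3-edge. By such exchanges we can arrange that its first edge $e=[u,u']$ is a 3-edge. All corners at $u$ have type 12, so $e$ spans squares with $a$ and with $b$. Let $a'$ and $b'$ be the edges at $u'$ opposite to $a$ and $b$ in these squares. If $a'$ and $b'$ commuted, then $a',b',e$ would span a cube. This cube would contain both squares, so $a$ and $b$ would commute. Hence $\{a',b'\}$ is a corner of type 12 at $u'$, contradicting minimality.

So $p$ has no 3-edge. By the same argument at $w$, it has no 2-edge. ∎

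**Lemma 2.** *If an $i$-edge $e$ belongs to a corner at $v$, then there is a reduced loop $L_v(e)$ of $i$-edges, based at $v$, that leaves along $e$ and returns along $e$.*

*Proof.* Consider the finite graph formed by the $i$-edges. By (c), every vertex has degree at least 2. The vertex $v$ has degree at least 3, because it meets $e$ and two further $i$-edges that commute with the other edge of the corner.

Write $e=[v,v']$ and delete $e$ from the graph. Now $v'$ has degree at least 1, and all other vertices have degree at least 2. So we can walk from $v'$ without backtracking until a vertex is first repeated. This walk is a simple path $\alpha$, possibly trivial, followed by a cycle $\beta$ that shares no edge with $\alpha$. Take $L_v(e)=e\,\alpha\,\beta\,\alpha^{-1}e^{-1}$. ∎

**Lemma 3.** *A geodesic line in the 1-skeleton of $\tilde X$ that uses all three colours bounds no flat strip.*

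*Proof.* Write $f$ also for the induced folding of $\tilde X$. It is 1-Lipschitz and maps each cube isometrically onto a face, so straight segments in cubes are geodesics.

Suppose $\sigma\colon\mathbb R\times[0,\varepsilon]\to\tilde X$ is an isometric embedding, with $\varepsilon>0$, such that the points $v_k=\sigma(k,0)$, $k\in\mathbb Z$, are the successive vertices of the line. Shrink $\varepsilon$ so that the closed $\varepsilon$-balls about vertices are conical, and put $x_k=\sigma(k,\varepsilon)$.

The segment $[v_k,x_k]$ is perpendicular to the edge $e_k=[v_k,v_{k+1}]$. By (b), both lie in one cube. Hence the vector
$$\nu_k=f(x_k)-f(v_k)\in\mathbb R^3$$
has length $\varepsilon$ and is orthogonal to $f(e_k)$.

This cube also contains the diagonal $[x_k,v_{k+1}]$ of the rectangle $\sigma([k,k+1]\times[0,\varepsilon])$, so $f$ is affine on that diagonal. By the same argument at $v_{k+1}$, it is affine on the other diagonal $[v_k,x_{k+1}]$. The diagonals have the same midpoint, so
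$$f(x_k)+f(v_{k+1})=f(v_k)+f(x_{k+1}).$$
Thus $\nu_k=\nu_{k+1}$ for all $k$. Since the edges $e_k$ use all three colours, this one nonzero vector is orthogonal to all three axes, which is impossible. ∎

The 2-dimensional version of the next lemma is due to Wise [W].

**Lemma 4.** *If some colour occurs in no corner, then $\tilde X$ is a product of two CAT(0) FCCs.*

*Proof.* Let the colour be 1. Put $X_t=f_1^{-1}(t)$ for $t=0,1$, and $H=f_1^{-1}(1/2)$. These are square complexes, and the vertices of $H$ are the midpoints of the 1-edges. Sliding in the first coordinate direction gives combinatorial maps $r_t\colon H\to X_t$. The complex $X$ is obtained from $X_0\sqcup X_1$ by attaching $H\times[0,1]$ along $r_0$ and $r_1$.

By the hypothesis and the flag condition, a 1-edge at a vertex $v\in X_t$ spans a unique cube with each cube of $X_t$ at $v$. In other words, the link of $v$ in $X$ is the join of its link in $X_t$ with the set of 1-edges at $v$. So $r_t$ is an isomorphism on each vertex link, and hence a covering map.

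Let $Y$ be the universal cover of a component of $X_0$. Define a graph $G$ as follows.

- Its vertices are the combinatorial covering maps $\psi$ from $Y$ onto components of $X_0\sqcup X_1$.
- Its edges are the combinatorial covering maps $\varphi$ from $Y$ onto components of $H$. The edge $\varphi$ joins $r_0\varphi$ to $r_1\varphi$.

Evaluation gives a combinatorial map $G\times Y\to X$. It sends $(\psi,y)$ to $\psi(y)$, and over the edge $\varphi$ it sends $(s,y)$ to $(\varphi(y),s)$ for $s\in[0,1]$.

Consider a vertex $(\psi,y)$ with $\psi(y)\in X_t$. The link of $y$ in $Y$ maps isomorphically to the link of $\psi(y)$ in $X_t$. The edges of $G$ at $\psi$ are the lifts of $\psi$ through $r_t$. Since $Y$ is simply connected, these lifts correspond bijectively to the points of $r_t^{-1}(\psi(y))$, that is, to the 1-edges at $\psi(y)$. Taking joins, we see that evaluation is an isomorphism on each vertex link, and hence a covering map.

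Therefore $\tilde X\cong T\times Y$, where the tree $T$ is the universal cover of a component of $G$. Both factors are CAT(0), geodesically complete and of pure dimension, because their product is. The map $f$ restricts to a folding of each. ∎

**Proof of Theorem A.** There are two cases.

*Case 1: $X$ has corners of at most one type.* Then some colour occurs in no corner, and by Lemma 4, $\tilde X$ is a product of two CAT(0) FCCs. A geodesic line projects to a line or a point in each factor. The factors are geodesically complete, so the line lies in a product of two lines. Thus $\tilde X$ has higher rank.

*Case 2: $X$ has corners of two different types.* Lemma 1 gives a reduced path $p$ of 1-edges from a corner $\{a,b\}$ at $u$ to a corner $\{c,d\}$ at $w$. Here $a$ and $c$ have colour 1, $b$ has colour 2, and $d$ has colour 3.

If $p$ does not begin with $a$, prefix $L_u(a)$ to it. If the resulting path does not end with $c$, append $L_w(c)$. We obtain a reduced path $q$ of 1-edges from $u$ to $w$ that begins with $a$ and ends with $c$. The closed path
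$$\gamma=q\cdot L_w(d)\cdot q^{-1}\cdot L_u(b)$$
is cyclically reduced, and it changes colour only by turning through the corners $\{a,b\}$ and $\{c,d\}$. By (a), it is a closed geodesic. It uses all three colours, so by Lemma 3 its lifts bound no flat strip. Thus $\gamma$ is a closed rank one geodesic in the 1-skeleton, and $\tilde X$ has rank one.

So Case 1 occurs exactly when $\tilde X$ has higher rank, and Case 2 exactly when it has rank one. This proves both statements. ∎

## 4. Proof of Theorem B

**Construction.** Let $C=\mathbb R/4\mathbb Z$, viewed as a cycle of four edges, and let $A_0,A_1,A_2$ be copies of the torus $C^n$. Consider the disjoint circles
$$\ell_1=\{(t,0,0,\dots,0):t\in C\},\qquad \ell_2=\{(0,t,2,\dots,2):t\in C\}.$$
Form $Z$ by gluing $A_i$ to $A_0$ along $\ell_i$ by the identity, for $i=1,2$. The subcomplex $Z_i=A_0\cup A_i$ is isomorphic to $C\times(C^{n-1}\vee C^{n-1})$, which is nonpositively curved and geodesically complete.

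Since $A_1$ and $A_2$ are disjoint, any two cubes that meet lie in a common $Z_i$, and every point of $Z$ has a neighbourhood contained in some $Z_i$. So $Z$ is a finite, nonpositively curved, geodesically complete cubical complex of pure dimension $n$. The standard foldings of the three tori agree on their intersections. Hence $Z$ is an FCC.

Identifying copies of $C^n$ with one another gives 1-Lipschitz retractions of $Z$ onto each $Z_i$ and each $A_j$. These subcomplexes are therefore isometrically embedded. A locally isometric embedding between compact connected nonpositively curved complexes lifts to an isometric embedding of universal covers [BH, II.4.14]. So the components of their preimages in $\tilde Z$ are isometric copies of $\tilde Z_i$ and of $\mathbb R^n$, respectively.

**Lines in the 1-skeleton lie in flat planes.** Suppose a complete geodesic in the 1-skeleton of $Z$ lies in neither $Z_1$ nor $Z_2$. Then it has a subpath in $A_0$ joining $\ell_1$ to $\ell_2$. Along a geodesic in the 1-skeleton of the flat torus $A_0$, only one coordinate varies. But $n\ge4$, and both the third and the fourth coordinates must change between $\ell_1$ and $\ell_2$. This is a contradiction.

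Thus every geodesic line in the 1-skeleton of $\tilde Z$ lies in a copy of some $\tilde Z_i$. That copy is a product of two unbounded geodesically complete CAT(0) spaces. As in Case 1 above, the line lies in a flat plane.

**$\tilde Z$ has rank one.** The circles $\ell_i$ are $\pi_1$-injective in the tori, so $\tilde Z$ is a tree of copies of $\mathbb R^n$ glued along lines. Choose a copy $E_0$ over $A_0$, and lines $m_i\subset E_0$ over $\ell_i$. Let $E_i$ be the copy over $A_i$ attached along $m_i$, and pick $y_i\in E_i\setminus m_i$. Each of $m_1$ and $m_2$ separates $y_1$ from $y_2$ in $\tilde Z$.

Suppose a flat plane $P$ contains $y_1$ and $y_2$. Then $P\cap m_i$ is a convex subset of a line, and it separates $P$. A point, segment or ray does not separate a plane, so $m_i\subset P$ for $i=1,2$. Being disjoint lines in $P$, the lines $m_1$ and $m_2$ are parallel. But they have orthogonal directions in $E_0$, a contradiction.

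Hence a geodesic line extending $[y_1,y_2]$ lies in no flat plane. ∎
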